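\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\bJ}{{\mathbf J}}
\newcommand{\wt}{\widetilde}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Toda flows on canonical systems]{The Toda hierarchy of general canonical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an analog of the Toda hierarchy on the space of all canonical systems and prove that it is complete: every continuous isospectral map that commutes with the shift and respects singular intervals is the product of one of these flows and an element of $\PSL(2,\R)$. The same method characterizes the Toda hierarchy of Jacobi matrices.
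\end{abstract}
\maketitle

\section{Introduction}
This paper is about \textit{canonical systems} on the whole line,
\begin{equation}
\label{can}
Ju'(x)=-zH(x)u(x),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad x\in\R .
\end{equation}
Here $H$ is measurable, and its values are real positive semidefinite matrices of trace one. The equation generates a self-adjoint relation in the space $L^2_H$ of functions with $\int u^*Hu\,dx<\infty$. We write $\sigma(H)$ for the spectrum of its operator part.

For $z\notin\R$, let $\psi_\pm(x,z)$ be non-trivial solutions that are square integrable at $\pm\infty$. The $m$ \textit{functions} are
\[
m_\pm(z)=\pm\psi_{\pm,1}(0,z)/\psi_{\pm,2}(0,z).
\]
On the upper half plane $\C^+$, each of them is either a Herglotz function or a constant from $\R^\infty=\R\cup\{\infty\}$. By a theorem of de~Branges \cite{dB}, every such pair comes from exactly one $H$. Under this correspondence, locally uniform convergence of $m_\pm$ is the same as weak-$*$ convergence of $H(x)\,dx$ \cite[Theorem 5.1, Corollary 5.8]{Rembook}. So the canonical systems form a compact metrizable space $\mathcal C$. It contains the Jacobi, Schr\"odinger, and Dirac operators.

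A maximal open interval on which $H$ is a constant projection is called a \textit{singular interval.} Its points are \textit{singular points,} and the remaining points of $\R$ are \textit{regular.} The systems for which $\R$ is one singular interval form a circle $\mathcal Z=\{K_a:a\in\R^\infty\}$; here $K_a$ has $\pm m_\pm\equiv a$ and empty spectrum.

Two groups act on $\mathcal C$ in an obvious way. One consists of the \textit{shifts} $(S_xH)(y)=H(x+y)$. The other is $\PSL(2,\R)$, which acts on $\pm m_\pm$ by linear fractional transformations. In terms of the coefficients, $A\cdot H$ is $(A^{-1})^tHA^{-1}$, after a change of variable that restores the trace condition.

Jacobi matrices have many more symmetries. Each real polynomial $p$ generates an isospectral flow, and these flows, the \textit{Toda hierarchy,} commute with each other and with the shift. They update the $m$ functions by
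\begin{equation}
\label{todamap}
\pm m_\pm(z)\mapsto T(z)(\pm m_\pm(z)),
\end{equation}
where $T:\C\to\SL(2,\C)$ is entire and real on $\R$. Remling \cite{RemToda} calls transformations of this form \textit{Toda maps,} and he proposed to look for such flows on general canonical systems. Hur and Ong \cite{HurOng} found serious obstructions to a construction modeled on the KdV hierarchy. The problem came up again in the work of Forester and Remling \cite{FR}. They need Toda flows to analyze spaces of reflectionless canonical systems, have to pass to Jacobi matrices to obtain them, and record that no analog is known in general.

We solve this problem here, and we also find all of its solutions. Call a continuous map $\Phi:\mathcal C\to\mathcal C$ a \textit{symmetry} if for every $H$:
\begin{enumerate}
\item[(S1)] $\sigma(\Phi(H))=\sigma(H)$.
\item[(S2)] There is an increasing homeomorphism $\tau$ of $\R$, with $\tau(0)=0$, such that $\Phi(S_xH)=S_{\tau(x)}\Phi(H)$ for all $x$, and $x$ is singular for $H$ if and only if $\tau(x)$ is singular for $\Phi(H)$.
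\end{enumerate}
The elements of $\PSL(2,\R)$ are symmetries, and they already require the change of variable $\tau$. The condition on singular points excludes maps such as $S_1$, which merely move the origin.

The role of the polynomials will be taken over by the Banach space
\[
\mathcal F=\{f\in C(\R^\infty;\R): f(0)=0,\ f'(0)\text{ exists}\},\quad
\|f\|=\sup_t\Bigl|\frac{t-i}{t}f(t)\Bigr| .
\]
The precise statements are in Sections 2--6; here is a summary. The additive group $\mathcal F$ acts continuously on all of $\mathcal C$ by symmetries. The action preserves the unitary equivalence class of the operator and the modulus of the reflection coefficient (Theorems \ref{T2.1}, \ref{T3.1}). The flow of $f$ consists of Toda maps exactly when $f$ is entire, as is the case for $f(t)=te^{-t^2}$ (Theorem \ref{T4.1}). On Jacobi matrices we recover the Toda hierarchy. On systems that are reflectionless at high energies we recover the generators of the defocusing NLS and KdV hierarchies (Propositions \ref{P4.1}, \ref{P4.2}).

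Conversely, there are no other symmetries (Theorem \ref{T5.1}):
\[
\{\text{symmetries of }\mathcal C\}\cong\PSL(2,\R)\times\mathcal F .
\]
No smoothness, Lax pair, or cocycle is assumed in this statement. Since the members of $\mathcal F$ are bounded, non-constant polynomials do not occur, which fits the negative findings of \cite{HurOng}. Finally, for Jacobi matrices the corresponding conditions single out the shifts and the uniform closure of the Toda hierarchy (Theorem \ref{T6.1}). To our knowledge this is new as well.

The construction keeps the self-adjoint relation $L$ fixed and moves the two half line subspaces of $L^2_H$ by $e^{\mp f(L)}$. For Jacobi matrices, this is the solution of the Toda flow by QR factorization, due to Symes \cite{Symes} and Deift, Li, and Tomei \cite{DLT}. On a half line it reduces to Moser's formula \cite{Moser}. Ong and Remling \cite{OngRem} defined Toda flows of Jacobi matrices for $f\in C^2$. Moving a subspace by a multiplication operator is also the basic idea of Sato's theory \cite{SW}, which has been used to construct the KdV and NLS flows for $m$ functions with suitable asymptotics \cite{Kot,KWXZ}. Flows of Schr\"odinger operators that are generated by the resolvent appear in \cite{McK,KV}. Our equation \eqref{GL} is of Gelfand--Levitan type, and the use of a finite rank commutator is in the spirit of \cite{Sakh}. What has to be shown here is that the moved subspaces come from a canonical system for every $H$, and that this system can be chosen so that the group law and (S2) hold exactly.

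\section{Construction of the flows}
Fix $H\notin\mathcal Z$, and let $L$ be its self-adjoint relation. We treat the multi-valued part of $L$ as the eigenspace for $t=\infty$. Then $L$ has a spectral resolution $E$ on $\R^\infty$, and $\varphi(L)=\int\varphi\,dE$ is defined for $\varphi\in C(\R^\infty)$. The resolvent $R(z)$ corresponds to $\varphi=1/(t-z)$; the function $y=R(z)g$ is the square integrable solution of $Jy'=-H(zy+g)$. For $u,y\in L^2_H$ we write $u^ty=\int u^tHy\,dx$, and transposes of operators refer to this bilinear form. An operator is \textit{real} if it commutes with complex conjugation. Since $E$ is real, $\varphi(L)^t=\varphi(L)$.

Let $P_\pm$ be the projections onto the subspaces $\mathcal H_\pm$ of functions supported by $\pm x>0$. Put
\[
v_\pm(z)=\psi_\pm(0,z),\qquad u_\pm(z)=\chi_{\{\pm x>0\}}\psi_\pm(\cdot,z),\qquad W=v_-^tJv_+ .
\]
We take $v_\pm$ holomorphic, with $v_\pm(\bar z)=\overline{v_\pm(z)}$. The Wronskian $W$ has no zeros, because $H\notin\mathcal Z$. We call $H$ \textit{two-sided} if both $u_\pm$ are non-zero, that is, if neither $m$ function is a constant from $\R^\infty$. Such systems are dense in $\mathcal C$. The other $H\notin\mathcal Z$ are called \textit{one-sided.}

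Define $\gamma(z):\C^2\to L^2_H$ by $\gamma(z)v_\pm(z)=\pm u_\pm(z)$. So $\gamma(z)c$ is the square integrable solution of \eqref{can} on $x\ne0$ that jumps by $c$ at $x=0$. Integration by parts and variation of constants give
\beg[end]{align}
\label{gram}
\pm v_\pm(\zeta)^tJv_\pm(z)&=(z-\zeta)\,u_\pm(\zeta)^tu_\pm(z),\\
\label{res}
\gamma(z)-\gamma(\zeta)&=(z-\zeta)R(z)\gamma(\zeta),\\
\label{Pgamma}
P_\pm\gamma&=W^{-1}u_\pm v_\mp^tJ,\\
\label{PRP}
P_\pm RP_\mp&=-W^{-1}u_\pm u_\mp^t .
\end{align}
The last two identities imply that $\gamma J\gamma^t=[R,P_+]$.

Let $M(z)$ be the symmetric matrix determined by $JMv_\pm=\mp\frac12v_\pm$. It depends continuously on $H\notin\mathcal Z$. From the definitions and \eqref{gram},
\begin{equation}
\label{Mid}
P_\pm\gamma=\gamma\bigl(\tfrac12\mp JM\bigr),\qquad
(z-\zeta)\gamma(\zeta)^t\gamma(z)=M(z)-M(\zeta).
\end{equation}
Together with \eqref{res}, this shows that
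\begin{equation}
\label{herg}
M(z)=\Re M(i)+\int_{\R^\infty}\frac{1+tz}{t-z}\,d\nu(t),\qquad \nu=\gamma(i)^*E\gamma(i).
\end{equation}

The closed span $\mathcal K$ of all $u_\pm(z)$ reduces $L$ and $P_\pm$, and on $\mathcal K$ the relation $L$ is multiplication by $t$ in $L^2(\R^\infty,\nu)$. Now $JMJ^t$ is the usual Weyl matrix, so the part of this on $\R$ is a spectral representation of the operator \cite[Section 3.7]{Rembook}. As for the point at infinity,
\begin{equation}
\label{sing}
\nu(\{\infty\})\ne0\iff 0\text{ is a singular point of }H .
\end{equation}
Indeed, the kernel of $E(\{\infty\})$ consists of those elements of $L^2_H$ that are constant on each singular interval \cite[Ch.\ 2]{Rembook}, and both $u_\pm$ have this property exactly when $0$ is regular.

For $g\in\mathcal F$, let
\[
\gamma_g=\Bigl(\frac{t-z}{t}\,g(t)\Bigr)(L)\,\gamma(z).
\]
By \eqref{res}, this does not depend on $z\notin\R$, and hence it is real. For real $\varphi\in C(\R^\infty)$, we have
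\begin{gather}
\label{gg}
\varphi(L)\gamma_g=\gamma_{\varphi g},\qquad (1+zR(z))\gamma_g=g(L)\gamma(z),\\
\label{Mg}
M_g(z):=z\gamma_g^t\gamma(z)=\int_{\R^\infty}\Bigl(g(t)\frac{1+tz}{t-z}-\frac{g(t)}t\Bigr)d\nu(t).
\end{gather}

We can now define the flows. Given $f\in\mathcal F$, put
\[
V_\pm=e^{\mp f(L)},\qquad \wt{\mathcal H}_\pm=V_\pm\mathcal H_\pm .
\]
These two subspaces are orthogonal complements of each other. Let $\wt P_\pm$ be the projections onto them. There are unique linear maps $k_\pm:\C^2\to\mathcal H_\pm$ with
\begin{equation}
\label{GL}
\gamma_{e^{-f}-1}+V_+k_+=\gamma_{e^{f}-1}+V_-k_-=:k .
\end{equation}
Applying $P_\pm V_\pm$, we find that
\begin{equation}
\label{kpm}
k_\pm=-(P_\pm V_\pm^2P_\pm)^{-1}P_\pm\gamma_{e^{\mp2f}-1},
\end{equation}
with the inverse taken in $\mathcal H_\pm$. In particular, $k_\pm$ are real and take values in $\mathcal K$. Set
\begin{equation}
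\label{def}
\wt v_\pm(z)=v_\pm(z)-zJk_\pm^tu_\pm(z),\qquad
m_\pm(z;f\cdot H)=\pm\frac{\wt v_{\pm,1}(z)}{\wt v_{\pm,2}(z)} .
\end{equation}
For $H\in\mathcal Z$, set $f\cdot H=H$.

The modulus of the generalized reflection coefficient \cite{RemRefl} of a two-sided system is $r=|\overline{m_+}+m_-|/|m_++m_-|$; for a one-sided system, $r=1$. A system $H\notin\mathcal Z$ is \textit{reflectionless} on a subset of $\R$ if the boundary values $r(t)$ vanish almost everywhere there.

\begin{Theorem}
\label{T2.1}
(a) Formula \eqref{def} defines a jointly continuous action of $\mathcal F$ on $\mathcal C$, which commutes with that of $\PSL(2,\R)$.

(b) The operators of $H$ and $f\cdot H$ are unitarily equivalent, and $0$ is a singular point of both systems or of neither.

(c) If $H\notin\mathcal Z$, then $r(t;f\cdot H)=r(t;H)$ for almost all $t\in\R$.
\end{Theorem}
\begin{proof}
When $H$ is replaced by $A\cdot H$, the unitary map $u\mapsto Au$ identifies the Hilbert spaces, $v_\pm$ become $Av_\pm$, and $\gamma$, $k_\pm$ are multiplied by $A^{-1}$ from the right. Since $J(A^{-1})^t=AJ$, the vectors $\wt v_\pm$ become $A\wt v_\pm$. So the construction is equivariant.

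This lets us dispose of the one-sided systems. We may assume that $m_-\equiv\infty$ or $m_+\equiv\infty$. In the first case, take $v_-=e_1$, $v_+=(m_+,1)^t$. Then $u_-=0$, the projections $P_\pm$ commute with $L$, and $\nu=\nu_+e_2e_2^t$, where $\nu_+$ is the Herglotz measure of $m_+$. Thus $k_-=0$, $k_+=\gamma_{e^{2f}-1}$, and $\wt v_-=e_1$, $\wt v_+=(\wt m_+,1)^t$, with
\begin{equation}
\label{half}
\wt m_+(z)=m_+(z)+\int_{\R^\infty}\bigl(e^{2f(t)}-1\bigr)\Bigl(\frac{1+tz}{t-z}-\frac1t\Bigr)d\nu_+(t).
\end{equation}
This is a Herglotz function with measure $e^{2f}\nu_+$, or a real constant if $\nu_+=0$. If $m_+\equiv\infty$, the same formula holds for $m_-$, with $-f$ in place of $f$. The group law and parts (b), (c) are now clear for one-sided systems.

For two-sided systems, we introduce
\begin{equation}
\label{tilde}
\wt u_\pm=\wt P_\pm V_\mp u_\pm,\qquad
\wt\gamma=\gamma+(1+zR)k=V_\pm\bigl(\gamma+(1+zR)k_\pm\bigr).
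\end{equation}
The two expressions for $\wt\gamma$ agree by \eqref{gg}, \eqref{GL}.
\begin{Lemma}
\label{L2.1}
Let $H$ be two-sided. Then $\wt v_-^{\,t}J\wt v_+=W$, and \eqref{gram}--\eqref{PRP} hold for $\wt v_\pm,\wt u_\pm,\wt\gamma,\wt P_\pm$, with the original $R$ and $W$.
\end{Lemma}
\begin{proof}
The operator $\wt P_\pm V_\mp$ has kernel $\mathcal H_\mp$. Hence $\wt u_\pm\ne0$ and $\wt P_\pm V_\mp=\wt P_\pm V_\mp P_\pm$. Using this identity and its transpose, we obtain
\begin{align*}
\wt P_\pm R\wt P_\mp&=\wt P_\pm V_\mp(P_\pm RP_\mp)V_\pm\wt P_\mp=-W^{-1}\wt u_\pm\wt u_\mp^{\,t},\\
\wt P_\pm\wt\gamma&=\wt P_\pm V_\mp P_\pm(\gamma+zRk_\mp)\\
&=W^{-1}\wt u_\pm(v_\mp^tJ-zu_\mp^tk_\mp)=W^{-1}\wt u_\pm\wt v_\mp^{\,t}J .
\end{align*}
These are \eqref{PRP} and \eqref{Pgamma}. Identity \eqref{res} for $\wt\gamma$ follows from the resolvent identity.

Let $\wt W=\wt v_-^{\,t}J\wt v_+$. The two formulae just proved give
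\[
\wt\gamma J\wt\gamma^t=(\wt W/W)\,[R,\wt P_+],\qquad [R,\wt P_+]\ne0 .
\]
Both $X=\wt\gamma J\wt\gamma^t$ and $X=[R,\wt P_+]$ satisfy $X(z)=DX(\zeta)D$, with $D=1+(z-\zeta)R(z)$. Therefore $\wt W/W$ is constant. By \eqref{def}, \eqref{Pgamma}, \eqref{PRP},
\[
\wt W/W=1+z\tr\bigl((k_--k_+)^t\gamma(z)J\bigr)-z^2\tr\bigl(k_+^tR(z)k_-J\bigr).
\]
Let $z=iy\to0$. The last term is $O(y)$, and $z\gamma(z)\to e:=iE(\{0\})\gamma(i)$. Since $V_\pm=1$ on the kernel of $L$, \eqref{GL} gives $E(\{0\})(k_--k_+)=2f'(0)e$. So the middle term tends to $2f'(0)\tr(e^teJ)$, which is zero because $e^te$ is symmetric. Thus $\wt W=W$, and it follows that $\wt\gamma\wt v_\pm=\pm\wt u_\pm$.

Finally, apply $\wt P_\mp$ to
\[
(\wt\gamma(\zeta)-\wt\gamma(z))\wt v_\pm(z)=\pm(\zeta-z)R(\zeta)\wt u_\pm(z).
\]
Both sides become multiples of the non-zero vector $\wt u_\mp(\zeta)$, and equating the coefficients gives \eqref{gram}.
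\end{proof}

With $\zeta=\bar z$, identity \eqref{gram} shows that \eqref{def} produces two Herglotz functions. So $\wt H=f\cdot H$ exists and is two-sided. Normalize its solutions by $\psi_\pm(0,z;\wt H)=\wt v_\pm(z)$. By \eqref{gram} again, the assignment $u_\pm(z;\wt H)\mapsto\wt u_\pm(z)$ extends to a real isometry. Its range is $V_+P_+\mathcal K\oplus V_-P_-\mathcal K=\mathcal K$, and by \eqref{res} it intertwines the resolvents. We thus have a unitary equivalence
\begin{equation}
\label{model}
(\mathcal K,L,P_\pm,\gamma)\text{ of }\wt H\ \cong\ (\mathcal K,L,\wt P_\pm,\wt\gamma).
\end{equation}
In view of \eqref{sing}, this proves (b).

To check the group law, apply a second function $g\in\mathcal F$ to $\wt H$, and work in the model \eqref{model}. Write $U_\pm=e^{\mp g(L)}$, and let $l$ be the analog of $k$ for this second step. The new subspaces are $U_\pm V_\pm\mathcal H_\pm$. We have $\wt\gamma_h=\gamma_h+h(L)k$ for $h\in\mathcal F$. So, modulo maps with values in $U_\pm V_\pm\mathcal H_\pm$,
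\[
k+l\equiv k+\wt\gamma_{e^{\mp g}-1}=\gamma_{e^{\mp g}-1}+U_\pm k
\equiv\gamma_{e^{\mp g}-1}+U_\pm\gamma_{e^{\mp f}-1}=\gamma_{e^{\mp(f+g)}-1}.
\]
This says that $k+l$ solves \eqref{GL} for $f+g$. The two steps therefore produce the same $\wt\gamma$ as the single step $f+g$. They also produce the same $\wt u_\pm$, because $U_\mp\wt{\mathcal H}_\mp$ is orthogonal to $U_\pm V_\pm\mathcal H_\pm$. As $\wt\gamma$ is injective, the group law follows. It even holds for the vectors $\wt v_\pm$ themselves.

Next, we prove continuity on $\mathcal F\times(\mathcal C\setminus\mathcal Z)$. Since $u_\pm=\pm\gamma v_\pm$, it suffices to show that the matrix $k_\pm^t\gamma(z)$ is continuous there, for each fixed $z\ne i$. By \eqref{kpm}, it has the form $\gamma(i)^tX\gamma(z)$, with an operator $X$ that is norm continuous in $f$, uniformly in $H$. The norms of $\gamma(i)$ and $\gamma(z)$ are locally bounded in $H$, by \eqref{Mid}. So we may fix $f$. The Neumann series and the Stone--Weierstrass theorem approximate $X$ in norm, uniformly in $H$, by linear combinations of products of projections $P_\pm$ and resolvents $R(z_j)$. After a small perturbation, the points $i,z,z_1,z_2,\ldots$ in each product are distinct. Then \eqref{res} and \eqref{Mid} express $\gamma(i)^t(\text{product})\gamma(z)$ as a fixed polynomial in the entries of $M$ at these points, and this is continuous in $H$.

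To deal with $\mathcal Z$, we show that if $m_+(i)\in\C^+$, then its hyperbolic distance from $m_+(i;f\cdot H)$ is bounded in terms of $\|f\|$. By density and equivariance, we may assume that $H$ is two-sided and $v_+(i)=(i,1)^t$. Then, at $z=i$, we have $\|u_+\|=1$ and $|W|\ge|v_-|$, so $\|\gamma\|^2\le\|M\|\le2$. By \eqref{kpm} and \eqref{def}, $|\wt v_+|$ is bounded in terms of $\|f\|$. On the other hand,
\[
\frac1{2i}\,\wt v_+^{\,*}J\wt v_+=\|\wt u_+\|^2=\langle u_+,(P_+V_+^2P_+)^{-1}u_+\rangle\ge e^{-2\|f\|}.
\]
These two bounds confine $m_+(i;f\cdot H)$ to a compact subset of $\C^+$, as claimed. If $m_+$ is a constant from $\R^\infty$, it does not move at all. The same holds for $m_-$. Consequently, if $H_n\to K_a$ and $\|f_n\|$ is bounded, then $\pm m_\pm(i;f_n\cdot H_n)\to a$, and this forces $f_n\cdot H_n\to K_a$. Part (a) is proved.

It remains to prove (c) for two-sided systems. By \eqref{gram},
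\[
1-r(z)^2=4y^2|W|^{-2}\|u_+\|^2\|u_-\|^2,\qquad z=t+iy .
\]
Since $W$ is unchanged and $\|\wt u_\pm\|\le e^{\|f\|}\|u_\pm\|$, the claim holds where $r(t;H)=1$. At almost all other $t$, both $m_\pm(t)$ exist and lie in $\C^+$. Take $v_\pm=(\pm m_\pm,1)^t$ and let $y\to0+$. Then $\|u_\pm(z)\|\to\infty$, while
\[
(1+(i-z)R(i))u_\pm(z)=\pm\gamma(i)v_\pm(z)
\]
stays bounded. So the normalized spectral measures of $u_\pm(z)$ converge to $\delta_t$, and $\varphi(L)u_\pm=\varphi(t)u_\pm+o(\|u_\pm\|)$ for every continuous $\varphi$. In particular, $V_\mp u_\pm=e^{\pm2f(t)}V_\pm u_\pm+o(\|u_\pm\|)$. As $V_\pm u_\pm\in\wt{\mathcal H}_\pm$, we obtain $\|\wt u_\pm\|/\|u_\pm\|\to e^{\pm f(t)}$. The product of these two limits is $1$.
\end{proof}

\section{Compatibility with the shift}
The objects of Section 2 for the shifted system $S_xH$ can all be realized in $L^2_H$, by cutting the line at $x$ instead of $0$. We mark them with a superscript $x$. We use the same solutions $\psi_\pm$ for all $x$, so $L$, $V_\pm$, and $W$ do not depend on $x$. Let $T_H(x;z)$ be the \textit{transfer matrix,} the matrix solution of \eqref{can} with $T_H(0;z)=1$.

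\begin{Theorem}
\label{T3.1}
For every $f\in\mathcal F$, the map $H\mapsto f\cdot H$ is a symmetry. If $H\notin\mathcal Z$, then $\tau$ can be chosen so that
\begin{equation}
\label{transfer}
T_{f\cdot H}(\tau(x);z)\,\wt v_\pm^{\,0}(z)=\wt v_\pm^{\,x}(z).
\end{equation}
\end{Theorem}

We will use a second theorem of de~Branges \cite[Theorem 5.2]{Rembook}. Suppose that $T$ is entire and real on $\R$, that $\det T=1$ and $T(0)=1$, and that $i(T^*JT-J)\ge0$ on $\C^+$. Then $T$ is the transfer matrix of a canonical system across an interval of length $\tr(-JT'(0))$.

\begin{proof}
The main step is the following local statement. For $x>0$, let $\chi:\C^2\to L^2_H$ be the map $c\mapsto\chi_{(0,x)}c$, and put $d=\chi+k^0-k^x$.
\begin{Lemma}
\label{L3.1}
If $x>0$ and both $H$ and $S_xH$ are two-sided, then $f\cdot S_xH=S_{\tau(x)}(f\cdot H)$ and \eqref{transfer} hold with $\tau(x)=\tr d^*d$.
\end{Lemma}
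\begin{proof}
For $z\notin\R$, define $T(z)$ by $T\wt v_\pm^{\,0}=\wt v_\pm^{\,x}$. Both pairs have Wronskian $W$, so $\det T=1$. Also, $T(\bar z)=\overline{T(z)}$. Let
\[
Y(z)=\wt\gamma^0(z)-\wt\gamma^x(z)T(z),\qquad \mathcal M=\wt{\mathcal H}_+^0\cap\wt{\mathcal H}_-^x ,
\]
and let $Q=\wt P_+^0-\wt P_+^x$ be the projection onto $\mathcal M$. From \eqref{tilde}, $\wt u_+^x=\wt P_+^x\wt u_+^0$ and $\wt u_-^0=\wt P_-^0\wt u_-^x$. Hence
\begin{equation}
\label{Yv}
Y\wt v_+^{\,0}=Q\wt u_+^0,\qquad Y\wt v_-^{\,0}=Q\wt u_-^x ,
\end{equation}
so $Y$ takes values in $\mathcal M$. By \eqref{res},
\begin{equation}
\label{RY}
(z-\zeta)R(z)Y(\zeta)=Y(z)-Y(\zeta)+\wt\gamma^x(z)\bigl(T(z)-T(\zeta)\bigr).
\end{equation}
Apply $\wt P_-^0=\wt P_-^0\wt P_-^x$ to this, and use \eqref{Pgamma}, \eqref{PRP}, \eqref{Yv}. Both sides become multiples of $\wt u_-^0(z)$, and we find that
\[
\wt v_+^{\,0}(z)^t\Bigl((z-\zeta)Y(z)^tY(\zeta)+T(z)^tJ\bigl(T(z)-T(\zeta)\bigr)\Bigr)=0 .
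\]
Applying $\wt P_+^x$ instead gives the same equation with $\wt v_-^{\,0}(z)^t$ in front. Therefore
\begin{equation}
\label{Jinner}
J-T(z)^tJT(\zeta)=(\zeta-z)Y(z)^tY(\zeta).
\end{equation}
In particular, $i(T^*JT-J)\ge0$ on $\C^+$.

We now show that $Y$ is entire. Fix $c\in\C^2$, and let $y=V_-Y(z)c\in\mathcal H_+^0$. By \eqref{tilde}, $y=g+\eta$, where
\[
g=k_+^0c-k_+^xTc,\qquad \eta=\gamma^0c-\gamma^xTc+zRg .
\]
The function $\eta$ satisfies $\eta'=zJH(\eta+g)$ away from $0$ and $x$, and it jumps by $c$ at $0$. On $(-\infty,0)$ it is a multiple of $\psi_-$ with norm zero. Since $H$ is two-sided, $\eta$ vanishes there. Thus
\begin{equation}
\label{volterra}
y(s)=c+(k_+^0c)(s)+z\int_0^sJH(s')y(s')\,ds',\qquad 0<s<x .
\end{equation}
The solution of this Volterra equation is an entire function of $z$ with values in $L^2_H(0,x)$. Moreover, $\chi_{(0,x)}V_-$ maps $\mathcal M$ isomorphically onto $L^2_H(0,x)$, because $\mathcal M\cong\wt{\mathcal H}_+^0/\wt{\mathcal H}_+^x\cong\mathcal H_+^0/\mathcal H_+^x$. So $Y$ has an entire continuation. By \eqref{Jinner}, so does $T$.

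To find $T(0)$, observe that $\gamma^0-\gamma^x=(1+zR)\chi$, since both sides solve \eqref{can} with the same jumps. Hence $\gamma_h^0-\gamma_h^x=h(L)\chi$ for $h\in\mathcal F$, and \eqref{GL}, \eqref{tilde} give
\[
d=V_\pm(\chi+k_\pm^0-k_\pm^x),\qquad \wt\gamma^0-\wt\gamma^x=(1+zR)d .
\]
The first formula shows that $d$ takes values in $\mathcal M$, and comparison with \eqref{volterra} then shows that $Y(0)=d$. So \eqref{RY} at $\zeta=0$ reads $(1+zR)d=\wt\gamma^0-\wt\gamma^xT(0)$. By the second formula, $T(0)=1$. Now \eqref{Jinner} also gives $-JT'(0)=d^td=d^*d$.

By de~Branges's theorem, $T$ is the transfer matrix of a canonical system on an interval of length $\tau=\tr d^*d$. Insert this piece between the left half of $f\cdot H$ and the right half of $f\cdot S_xH$. Since $T\wt v_\pm^{\,0}=\wt v_\pm^{\,x}$, the resulting system has the $m$ functions of $f\cdot H$ at $0$ and those of $f\cdot S_xH$ at $\tau$.
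\end{proof}

We first treat constant $H$. These systems are fixed by $f$. On $\mathcal Z$ this holds by definition. Any other constant system is in the $\PSL(2,\R)$ orbit of the one with $m_\pm\equiv i$, which is the only system fixed by all rotations, so we can use equivariance. We take $\tau(x)=x$. Then \eqref{transfer} holds because $v_\pm^x$ and $\wt v_\pm^{\,0}$ are multiples of $v_\pm^0$.

Now let $H$ be non-constant. The $x$ for which $S_xH$ is two-sided form an interval $(\alpha,\beta)$, where $\alpha\le\beta$ and $(-\infty,\alpha)$, $(\beta,\infty)$ are singular or empty. Lemma \ref{L3.1} assigns a length to each compact subinterval of $(\alpha,\beta)$. These lengths are additive, because the matrices $T$ multiply, so they are the increments of a non-decreasing function $\tau$. The projections $P_\pm^x$ are strongly continuous in $x$, and the maps $\gamma_h^x$ are norm continuous. By \eqref{kpm}, $k^x$ and $\wt v_\pm^{\,x}$ are then continuous on $\R$. Hence $\tau$ is continuous, and it extends, together with the conclusions of the lemma, to the finite endpoints of $(\alpha,\beta)$.

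If $\alpha$ is finite, then after a rotation we have, for $x\le\alpha$,
\[
v_-^x=e_1,\qquad v_+^x=\bigl(m_+(z;S_\alpha H)+(\alpha-x)z,\,1\bigr)^t .
\]
By \eqref{half}, the required identities persist if $\tau$ is continued to $(-\infty,\alpha]$ with slope $e^{2f(\infty)}$. Similarly, we use the slope $e^{-2f(\infty)}$ on $[\beta,\infty)$. We normalize $\tau$ by $\tau(0)=0$.

If $\tau$ were constant on an interval, then so would be $f\cdot S_xH$ and hence $S_xH$, and $H$ would be constant. If $\tau$ had a finite limit $\tau_\infty$ at $\infty$ or $-\infty$, then $S_xH$ would converge to $H_\infty=(-f)\cdot S_{\tau_\infty}(f\cdot H)$. Such a limit is shift invariant, hence constant and fixed by $f$, and we would again obtain that $H=H_\infty$ is constant. So $\tau$ is a homeomorphism of $\R$. The remaining requirements in (S1), (S2) follow from Theorem \ref{T2.1}(b), applied to $S_xH$.
\end{proof}

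\section{Cocycles and the classical hierarchies}
Let $H\notin\mathcal Z$ and $H_s=(sf)\cdot H$, and write $v_\pm(s)$ for the corresponding vectors from \eqref{def}. By \eqref{kpm}, $k_\pm=\pm2sP_\pm\gamma_f+O(s^2)$. Together with \eqref{Mg} and the group law, this gives the equation of motion
\begin{equation}
\label{ode}
\partial_sv_\pm=-2JM_f(z;H_s)\,v_\pm .
\end{equation}
The vectors $v_\pm$ are eigenvectors of $JM$. So the evolution of $m_\pm$ is not affected if a scalar multiple of $JM$ is added to the matrix in \eqref{ode}, and we call every matrix obtained in this way a \textit{generator} of the flow.

Let $\mathcal E$ be the subgroup of those $f\in\mathcal F$ that extend to entire functions. It is dense in $\mathcal F$, as one sees by convolving with Gaussians.

\begin{Theorem}
\label{T4.1}
(a) For $f\in\mathcal E$ and $H\notin\mathcal Z$, the passage from $H$ to $f\cdot H$ is a Toda map. Its matrix $T(f,H)$ can be chosen equal to $1$ at $z=0$ and such that, for $f,g\in\mathcal E$,
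\begin{align}
\label{coc}
T(f+g,H)&=T(g,f\cdot H)\,T(f,H),\\
\label{zc}
T(f,S_xH)\,T_H(x)&=T_{f\cdot H}(\tau(x))\,T(f,H).
\end{align}

(b) Conversely, if $f\in\mathcal F$ and the passage from $H$ to $f\cdot H$ is a Toda map for every $H$, then $f\in\mathcal E$.
\end{Theorem}
\begin{proof}
(a) For $z\notin\R$, define $T(f,H)$ by $T(f,H)v_\pm=e^{\mp f(z)}\wt v_\pm$. Then \eqref{coc} is the group law for the vectors $\wt v_\pm$, and \eqref{zc} is \eqref{transfer}. By \eqref{ode}, the matrix $T(s)=T(sf,H)$ solves $\partial_sT=B(z;H_s)T$ with $T(0)=1$, where $B=2J(f(z)M-M_f)$. From \eqref{herg} and \eqref{Mg},
\begin{multline}
\label{B}
f(z)M(z)-M_f(z)=f(z)\Re M(i)\\
+\int_{\R^\infty}\Bigl(\bigl(f(z)-f(t)\bigr)\frac{1+tz}{t-z}+\frac{f(t)}t\Bigr)d\nu(t).
\end{multline}
The integrand is continuous on $\C\times\R^\infty$ and entire in $z$, and it vanishes at $z=0$. So $B$ is entire, real on $\R$, of trace zero, and continuous in $s$, with $B(0;H_s)=0$. Hence $T$ has the required properties.

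(b) Take $m_+\equiv i$, $m_-\equiv\infty$. Since $m_-$ is unchanged, $T$ is upper triangular, with diagonal entries $a(z)$, $1/a(z)$. Comparing the boundary values of the imaginary parts in \eqref{todamap} and \eqref{half}, we find that $e^{2f}=a^2$ on $\R$. The function $a$ is entire and has no zeros, so $f\in\mathcal E$.
\end{proof}

Equation \eqref{zc} is the zero curvature equation of the hierarchy, in integrated form. If $f\in\mathcal E$ and $f'(0)=0$, then differentiating it at $z=0$ displays the flow as a local conservation law for $H$:
\[
\partial_s\int_0^{\tau_s(x)}H_s(y)\,dy=-2\int_{\R^\infty}f(t)(1+t^{-2})\,d(\nu_{s,x}-\nu_{s,0})(t).
\]
Here $\tau_s$ belongs to $sf$, and $\nu_{s,x}$ is the measure \eqref{herg} of $S_{\tau_s(x)}H_s$.

We now turn to Jacobi matrices
\[
(\bJ y)_n=a_ny_{n+1}+a_{n-1}y_{n-1}+b_ny_n,\qquad n\in\Z ,
\]
with bounded coefficients and $a_n>0$. They are rewritten as canonical systems as follows \cite[Sections 1.2, 5.3]{Rembook}. Choose a solution $\xi_n\in\R^2$ of $\bJ\xi=0$ with $a_n\xi_{n+1}^tJ\xi_n=1$. Let $H$ consist of consecutive singular intervals $I_n$ with $\int_{I_n}H=\xi_n\xi_n^t$, with the origin between $I_0$ and $I_1$. We say that $H$ is \textit{associated} with $\bJ$. These systems form one $\PSL(2,\R)$ orbit. The real unitary map $u\mapsto(\xi_n^tu|_{I_n})_n$ identifies $(\mathcal K,L,P_+)$ with $(\ell^2(\Z),\bJ,\chi_{\{n\ge1\}})$.

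The Toda flow of a real polynomial $p$ is $\partial_s\bJ=[p(\bJ)_a,\bJ]$. Here $X_a$ denotes the strictly upper triangular part of $X$ minus its strictly lower triangular part.

\begin{Proposition}
\label{P4.1}
Let $\bJ(s)$ evolve by the Toda flow of $p$, and let $H$ be associated with $\bJ=\bJ(0)$. If $f\in\mathcal F$ and $f-p$ is constant on $\sigma(\bJ)$, then $(sf)\cdot H$ is associated with $\bJ(s)$.
\end{Proposition}
\begin{proof}
We first recall the argument of \cite{Symes,DLT}. We have $\bJ(s)=U^*\bJ U$, where the real unitary operator $U$ solves $\partial_sU=-Up(\bJ(s))_a$, $U(0)=1$. Then $Z=U^*e^{sp(\bJ)}$ satisfies
\[
\partial_sZ=\bigl(p(\bJ(s))_a+p(\bJ(s))\bigr)Z ,
\]
so $Z$ and $Z^{-1}$ are upper triangular, with positive diagonals. Hence $e^{sp(\bJ)}\ell^2(-\infty,0]=U\ell^2(-\infty,0]$. By \eqref{model}, the triples $(\mathcal K,L,P_+)$ of $H_1=(sf)\cdot H$ and of a system $H_2$ associated with $\bJ(s)$ can be identified by a real unitary map.

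By \eqref{PRP}, the injective maps $\gamma_1(z)$, $\gamma_2(z)$ then have the same range, so $\gamma_1=\gamma_2A$ for a matrix $A$. By \eqref{res}, $A$ is independent of $z$, hence real. The identity $\gamma J\gamma^t=[R,P_+]$ gives $\det A=1$. Since $v_\pm$ spans the kernel of $P_\mp\gamma$, we conclude that $H_2=A\cdot H_1$.
\end{proof}

The NLS and KdV flows appear in a similar way when the potential is reflectionless at high energies, as finite gap and soliton potentials are. Fix $\rho>0$ and a real polynomial $p$, and consider two cases:
\begin{enumerate}
\item[(D)] $H$ is reflectionless on $\{|t|>\rho\}$, and $\Omega(z)=ip(z)$.
\item[(S)] $H$ is reflectionless on $(\rho,\infty)$, $\sigma(H)\subseteq[-\rho,\infty)$, and $\Omega(z)=ip(z)z^{1/2}$.
\end{enumerate}
Here $H\notin\mathcal Z$ and $z\in\C^+$. Both classes are invariant under $\mathcal F$, by Theorem \ref{T2.1}. On an open interval where $H$ is reflectionless, $M$ has a holomorphic continuation and $\Re M=0$ \cite[Ch.\ 7]{Rembook}. So $\Omega M$ is real on $|t|>\rho$ and extends by reflection to $|z|>\rho$. It is $O(|z|^n/|\Im z|)$ for some $n$, which implies that it has at most a pole at infinity. Let $[\Omega M]_+$ be the sum of the terms of positive degree in its Laurent series.

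\begin{Proposition}
\label{P4.2}
In either case, there is an $f\in\mathcal F$, depending only on $\rho$ and $p$, whose flow has the generator $-2J[\Omega M]_+$ on the given class.
\end{Proposition}
For Dirac and Schr\"odinger operators, these are the polynomial zero curvature matrices of the defocusing NLS and KdV hierarchies \cite{GH}, up to a term independent of $z$. Such a term only moves $H$ within its $\PSL(2,\R)$ orbit.
\begin{proof}
Take a real $\eta\in C_0^\infty(\R)$ with $\eta=1$ near $[-\rho,\rho]$ and a real $\eta_1\in C_0^\infty(\rho,\infty)$. Put
\[
F(z)=\frac1\pi\int\frac{\eta(t)\Im\Omega(t)+\eta_1(t)}{t-z}\,dt,\quad G=F-\Omega,\quad f=\Re F-\eta\Re\Omega .
\]
The function $G$ is real near $[-\rho,\rho]$, and in case (S) also on $(-\infty,0)$. Choose $\eta_1$ so that $G(0)=0$. Then $f\in\mathcal F$, $f(\infty)=0$, and $G$ is a holomorphic continuation of $f$ near $[-\rho,\rho]$.

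By \eqref{B}, $GM-M_f$ is holomorphic near $[-\rho,\rho]$ and vanishes at $0$. On $|t|>\rho$, its imaginary part has the boundary value
\[
(\Re G-f)\Im M+\Im G\,\Re M=0 .
\]
So $GM-M_f$ is entire. It obeys the same kind of growth estimate as $\Omega M$, so it is a polynomial. Finally, $F(iy)M(iy)=O(1)$ as $y\to\infty$, and $M_f(iy)=o(y)$ by dominated convergence. Hence $GM-M_f=-[\Omega M]_+$.
\end{proof}

\section{Classification of the symmetries}
\begin{Theorem}
\label{T5.1}
Every symmetry of $\mathcal C$ has the form $\Phi(H)=A\cdot(f\cdot H)$, with unique $A\in\PSL(2,\R)$ and $f\in\mathcal F$.
\end{Theorem}
Combining this with Theorems \ref{T2.1}, \ref{T3.1}, and \ref{T4.1}, we obtain the following.
\begin{Corollary}
\label{C5.1}
The symmetries form a group of homeomorphisms, isomorphic to $\PSL(2,\R)\times\mathcal F$. Each of them preserves the unitary equivalence class of the operator and the modulus of the reflection coefficient. Those that act by Toda maps form the subgroup $\PSL(2,\R)\times\mathcal E$.
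\end{Corollary}

The proof has two parts. We first use finite gap systems to show that $\Phi$ commutes with the flows. We then compute $\Phi$ on systems with finite spectrum.

For the first part we need some standard facts; see \cite[Chs.\ 8, 9]{Teschl} and \cite{CSZ}. Let $C$ be a union of $N+1$ disjoint, non-degenerate compact intervals. Let $\mathcal J(C)$ be the set of Jacobi matrices that have spectrum $C$ and are reflectionless there, and let $\omega\in\R^N$ list the equilibrium measures of the first $N$ intervals. We write $\T=\R/\Z$.
\begin{enumerate}
\item[(F1)] There is a homeomorphism $\T^N\to\mathcal J(C)$, $\alpha\mapsto\bJ_\alpha$, that turns the shift into $\alpha\mapsto\alpha+\omega$. Every periodic Jacobi matrix lies in $\mathcal J(C)$, with $C$ its spectrum.
\item[(F2)] If $0$ is an interior point of $C$, then $\bJ_\alpha y=0$ has a solution $y_n=e^{i\pi n\theta}F(\alpha+n\omega)$ with $y$, $\bar y$ linearly independent. Here $F$ is continuous on $\T^N$, and $|\theta|$ is the equilibrium measure of $C\cap(0,\infty)$.
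\item[(F3)] The matrices in $\mathcal J(C)$ and their $m$ functions depend continuously on the endpoints of $C$ and the Dirichlet data. So if the endpoints of $C_n$ converge to those of $C$, then $\mathcal J(C_n)\to\mathcal J(C)$ in the Hausdorff sense.
\item[(F4)] The sets $C$ with rational $\omega$ are dense \cite{Totik}. So are the sets with $1,\omega_1,\ldots,\omega_N$ rationally independent.
\end{enumerate}
For the last claim, note that $\omega$ is a real analytic function of the endpoints. No non-trivial affine relation holds identically, as one sees by shrinking all intervals but one to points, and Baire's theorem applies.

\begin{proof}[Proof of Theorem \ref{T5.1}]
Suppose that $0$ is a regular point of $H$ and that there is a smallest positive regular point $x_1$. We then put $\Sigma H=S_{x_1}H$. By (S2), every symmetry commutes with $\Sigma$.

\begin{Lemma}
\label{L5.1}
If $\Phi$ is a symmetry and $g\in\mathcal E$, then $\Phi(g\cdot H)=g\cdot\Phi(H)$ for all $H\in\mathcal C$.
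\end{Lemma}
\begin{proof}
We only consider sets $C$ that have $0$ in their interior. Let $X(C)$ be the set of systems associated with some $\bJ\in\mathcal J(C)$. By \cite[Theorem 5.1(a)]{FR}, these are exactly the systems that have spectrum $C$, are reflectionless on $C$, and have $0$ as a regular point.

In (F2), the Wronskian $a_n\Im(y_{n+1}\bar y_n)$ is a continuous function of $\alpha$ that has no zeros and is invariant under $\alpha\mapsto\alpha+\omega$. After rescaling $F$, and passing to $\bar y$ if necessary, it equals $1$. For $(\alpha,\varphi)\in\T^{N+1}$, let $H(\alpha,\varphi)$ be the system whose vector $\xi_n$ consists of the real and imaginary parts of $e^{i\pi\varphi}y_n$. It depends continuously on $(\alpha,\varphi)$, and
\[
\Sigma H(\alpha,\varphi)=H(\alpha+\omega,\varphi+\theta).
\]
Changing $\varphi$ amounts to acting by a rotation, and every member of $X(C)$ has the form $A\cdot H(\alpha,\varphi)$.

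Call $C$ \textit{rational} if $(\omega,\theta)$ is rational, and \textit{generic} if $1,\omega_1,\ldots,\omega_N,\theta$ are rationally independent. A small translation of $C$ fixes $\omega$ and changes $\theta$ continuously and strictly monotonically. So by (F3) and (F4), every $H\in X(C)$ is a limit of systems $H_n\in X(C_n)$, where $C_n\to C$ and the $C_n$ can be taken all rational or all generic.

We claim that $\Phi(X(C))\subseteq X(C)$. If $C$ is rational, then every $H\in X(C)$ is periodic. By (S2), $\Phi(H)$ is periodic, too. So it is reflectionless on its spectrum, which is $C$ by (S1). For general $C$, approximate by rational sets. The property of being reflectionless on a fixed set is preserved under limits \cite[Theorem 7.11]{Rembook}, so $\Phi(H)$ is again reflectionless on $C$. Now (S1), (S2) give the claim.

Let $C$ be generic, so that the $\Sigma$ orbits are dense in the torus $\{H(\alpha,\varphi)\}$. For $H\in X(C)$, the function $m_+$ continues through the interior of $C$ to a holomorphic function with values in $\C^+$. By a normal families argument, $m_+(0;H)$ is continuous on $X(C)$. It is invariant under $\Sigma$ and under $g$, because the matrices of these Toda maps equal $1$ at $z=0$. So it is constant on the torus. This constant is fixed by all rotations and hence equals $i$.

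Now $g\cdot H(0,0)$ lies in $X(C)$, so it has the form $A\cdot H(\alpha,\varphi)$. We have just seen that $Ai=i$, so $A$ is a rotation, and $g\cdot H(0,0)=H(\alpha_0,\varphi_0)$ for some $(\alpha_0,\varphi_0)$. Since $g$ is continuous and commutes with $\Sigma$ and $\PSL(2,\R)$, it follows that
\[
g\cdot A\cdot H(\alpha,\varphi)=A\cdot H(\alpha+\alpha_0,\varphi+\varphi_0)
\]
for all $A,\alpha,\varphi$. Choose positive integers $n_j$ with $n_j(\omega,\theta)\to(\alpha_0,\varphi_0)$ in $\T^{N+1}$. Then $\Sigma^{n_j}H\to g\cdot H$ for every $H\in X(C)$, and hence
\[
\Phi(g\cdot H)=\lim\Phi(\Sigma^{n_j}H)=\lim\Sigma^{n_j}\Phi(H)=g\cdot\Phi(H).
\]
By continuity, this identity extends to $X(C)$ for arbitrary $C$.

It remains to see that the union of the sets $X(C)$ is dense in $\mathcal C$. Given $H$, cut a long interval around the origin into short pieces, with one cut at $0$. Replace $H$ on each piece by at most two singular intervals with the same total integral, and perturb so that adjacent projections differ. This yields vectors $\xi_{-n},\ldots,\xi_{n'}$, whose signs we choose so that $\xi_{j+1}^tJ\xi_j>0$. Any continuation of this system to $\R$ is close to $H$. We continue by $\xi_{j+q}=O\xi_j$, where $q=n+n'+1$ and $O\ne\pm1$ is a rotation with $(O\xi_{-n})^tJ\xi_{n'}>0$. The result is associated with a $q$-periodic Jacobi matrix whose discriminant at $0$ is $\tr O\in(-2,2)$. So $0$ is an interior point of its spectrum.
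\end{proof}

By (S2), $\Phi(K_a)=K_{\phi(a)}$ for some map $\phi$ of $\R^\infty$. After composing $\Phi$ with an element of $\PSL(2,\R)$, we may assume that $\phi(\infty)=\infty$.

Write $H[m]$ for the system with $m_+=m$ and $m_-\equiv\infty$. Let $m$ be a real rational Herglotz function that is finite at infinity, or a real constant. The corresponding $H[m]$ are exactly the systems that consist of finitely many singular intervals, the first of which is $(-\infty,0)$, with $H=e_2e_2^t$ there. The spectrum of $H[m]$ is the set of poles of $m$. Moreover, $S_xH[m]$ tends to $K_\infty$ as $x\to-\infty$ and to $K_{m(0)}$ as $x\to\infty$. So (S1), (S2), and continuity imply that
\[
\Phi(H[m])=H[\widehat m],
\]
where $\widehat m$ is of the same kind, has the same poles, and satisfies $\widehat m(0)=\phi(m(0))$. In particular, $\phi(\R)\subseteq\R$.

For $\lambda\ne0$, put $\kappa_\lambda(z)=\frac1{\lambda-z}-\frac1\lambda$, and consider
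\[
m=a+\sum_{j=1}^n\rho_j\kappa_{\lambda_j},\qquad a\in\R,\quad\rho_j>0,
\]
with distinct $\lambda_j$. By \eqref{half}, $g\in\mathcal E$ fixes $a$ and multiplies $\rho_j$ by $e^{2g(\lambda_j)}$. This action on the weights is transitive. By Lemma \ref{L5.1}, $\Phi$ therefore multiplies each $\rho_j$ by a positive factor that does not depend on the weights. Sending the other weights to zero, we see that the factor does not depend on the other poles either. Thus
\begin{equation}
\label{mhat}
\widehat m=\phi(a)+\sum_{j=1}^nw(\lambda_j,a)\,\rho_j\kappa_{\lambda_j},
\end{equation}
with $w>0$ continuous for $\lambda\ne0$. We now let poles tend to $0$ and to $\infty$.

First, take $m=a+\kappa_\lambda+c\epsilon\kappa_\epsilon$ with $c\ne0$, and let $\epsilon\to0$ with the sign of $c$. Since $\epsilon\kappa_\epsilon\to-1$, we have $m\to a-c+\kappa_\lambda$, and so
\[
\phi(a)+w(\lambda,a)\kappa_\lambda+w(\epsilon,a)c\epsilon\kappa_\epsilon\to\phi(a-c)+w(\lambda,a-c)\kappa_\lambda .
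\]
Hence $w(\epsilon,a)$ has a finite limit, and the third term on the left tends to a constant. It follows that $w(\lambda,a)=w(\lambda)$ is independent of $a$, and that $(\phi(a)-\phi(a-c))/c=w(0\pm)$ whenever $\pm c>0$. So $\phi$ is affine, with slope $\ell=w(0+)=w(0-)\ge0$.

Second, take $m=1/\epsilon+\kappa_\epsilon=1/(\epsilon-z)$, which tends to $-1/z$. Then
\[
\widehat m=\phi(0)+\frac{\ell-w(\epsilon)}\epsilon+\frac{w(\epsilon)}{\epsilon-z}
\]
must converge to a rational function with a pole at $0$. Hence $\ell>0$, and $(w(\epsilon)-\ell)/\epsilon$ has a finite limit. After composing $\Phi$ with an affine element of $\PSL(2,\R)$, we may assume that $\phi(a)=a$ and $\ell=1$.

Third, take $m=\lambda^2\kappa_\lambda$, which tends to $z$ as $|\lambda|\to\infty$. We have $H[z]=S_{-1}H[0]$, so by (S2), $\Phi(H[z])=S_{-b}H[0]=H[bz]$ for some $b>0$. Therefore $w(\lambda)\to b$.

We have shown that $f=\frac12\log w$ belongs to $\mathcal F$. By \eqref{half} and \eqref{mhat}, the symmetries $\Phi$ and $f$ agree on all $H[m]$ with $m(0)\ne\infty$, and hence on their images under powers of $\Sigma$. These are the systems with finitely many singular intervals and a regular origin for which $H=e_2e_2^t$ on the first interval but not on the last. They are dense in $\mathcal C$, by the approximation used at the end of the proof of Lemma \ref{L5.1}. So $\Phi(H)=f\cdot H$ for all $H$.

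As for uniqueness, $A$ is determined by the action of $\Phi$ on $\mathcal Z$, and then $f$ is determined by \eqref{half}.
\end{proof}

\section{Jacobi case: a characterization of the Toda hierarchy}
Fix $\rho>0$, and let $\mathcal J_\rho$ be the space of Jacobi matrices with $a_n\ge0$ and $\|\bJ\|\le\rho$. It is compact in the product topology. We denote its shift by $S$.

For real $f\in C[-\rho,\rho]$, consider the subspaces $\mathcal N_n=e^{f(\bJ)}\ell^2(-\infty,n]$. Let $r_n>0$ be the length of the component of $e^{f(\bJ)}\delta_n$ orthogonal to $\mathcal N_{n-1}$. After normalization, these components form an orthonormal basis. Since $\bJ\mathcal N_n\subseteq\mathcal N_{n+1}$, the matrix of $\bJ$ in this basis is tridiagonal, with off-diagonal entries $a_nr_{n+1}/r_n$. Call it $f\cdot\bJ$.

This defines a group action on $\mathcal J_\rho$ that preserves spectra and commutes with $S$. It is jointly continuous, because the projections onto the $\mathcal N_n$ depend strongly continuously on $(f,\bJ)$. For a polynomial $f$ it is the time one map of the Toda flow, by the proof of Proposition \ref{P4.1}. On a finite irreducible block of $\bJ$, it multiplies the spectral measure of the first site by $e^{2f}$ and renormalizes.

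\begin{Theorem}
\label{T6.1}
The homeomorphisms of $\mathcal J_\rho$ that preserve spectra and commute with $S$ are exactly the maps $\bJ\mapsto S^k(f\cdot\bJ)$, with $k\in\Z$ and $f\in C[-\rho,\rho]$ real.
\end{Theorem}
\begin{proof}
Let $\Phi$ be such a homeomorphism. It maps $\mathcal J(C)$ to itself for every finite gap set $C\subseteq(-\rho,\rho)$. This follows from periodicity if $\omega$ is rational, and then from (F3), (F4) in general. When $S$ is minimal on the torus $\mathcal J(C)$, the map $\Phi$ is a translation there. The same applies to each $g\in C[-\rho,\rho]$. The union of these tori is dense, since periodic matrices with $a_n>0$ and $\|\bJ\|<\rho$ are dense. So $\Phi$ commutes with every $g$, and in particular it preserves stabilizers.

For a set $\Lambda\subseteq[-\rho,\rho]$ of $q$ points, let $\mathcal P(\Lambda)$ be the set of $q$-periodic matrices with spectrum $\Lambda$. These are direct sums of finite blocks, and $g$ fixes one of them exactly when $g$ is constant on the spectrum of each block. The matrices with one block per period have the smallest stabilizers. They form $q$ orbits, which are shifts of one another, and $\Phi$ must permute these orbits. Their union is dense in $\mathcal P(\Lambda)$ \cite{Tomei}. Since $\Phi$ commutes with $S$ and with all $g$, there are $k$ and $f_\Lambda$ such that
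\[
\Phi(\bJ)=S^k(f_\Lambda\cdot\bJ),\qquad\bJ\in\mathcal P(\Lambda).
\]
The position of the vanishing $a_n$ shows that $k\bmod q$ is locally constant in $\Lambda$, so it depends only on $q$. Hence $\Phi=S^{k(q)}$ on all $q$-periodic diagonal matrices. By uniform continuity, the coefficient $b_0$ of $\Phi(\bJ)$ is almost independent of distant coefficients of $\bJ$, so the $k(q)$ can be chosen bounded. One value $k$ then occurs for infinitely many $q$. We replace $\Phi$ by $S^{-k}\Phi$ and use only these periods from now on.

Fix a finite set $\Lambda$. Choose $\Lambda_n\supseteq\Lambda$ with $|\Lambda_n|\to\infty$ and $\Lambda_n\setminus\Lambda\subseteq[-1/n,1/n]$. For distinct $\lambda,\mu\in\Lambda$, let $D$ be the matrix that is zero except for a $2\times2$ block at the sites $1,2$, with eigenvalues $\lambda,\mu$ and equal spectral weights. It is a limit of matrices from $\mathcal P(\Lambda_n)$ that contain this block once per period and are otherwise diagonal. Since $D$ is not fixed by all flows, $\Phi(D)$ is not diagonal. Therefore $f_{\Lambda_n}(\lambda)-f_{\Lambda_n}(\mu)$ has a finite limit $c(\lambda,\mu)$, which can be read off from the block of $\Phi(D)$.

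So $c$ does not depend on $\Lambda$ or $\Lambda_n$, it is continuous for $\lambda\ne\mu$, and it is antisymmetric and additive along triples of distinct points. Hence $c(\lambda,\mu)=f(\lambda)-f(\mu)$ for a continuous $f$. The same approximation now shows that $\Phi(\bJ)=f\cdot\bJ$ whenever $\bJ$ is zero except for one finite irreducible block. Such matrices are dense in $\mathcal J_\rho$.
\end{proof}

\end{document}
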